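# A short proof that recurrence in the quadrant is not monotone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Mossel and Weiss showed that a positive recurrent random walk on the quadrant can become transient when its steps down and left are made more likely. We give a short, self-contained proof. Our two walks differ only on one axis, and the example is verified by six one-step averages and one bound on a perturbation. The same proof covers every slab.

## 1. The theorem and earlier proofs

Let $\mathbb N=\{0,1,2,\dots\}$. A *walk* is a Markov chain on $\mathbb N^2$ whose steps go one unit left, right, up or down. It is *elliptic* if every step to a neighbouring site has positive probability; it is then irreducible. It is *maximally homogeneous* if its step law is constant on each of four regions: the origin, the two positive axes, and the interior.

Write $X\preceq Y$ if, at every site, each of the steps left and down is at least as likely for $X$ as for $Y$, and each of the steps right and up is at most as likely.

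According to [5], it was asked in the 1960s whether recurrence of $Y$ then forces recurrence of $X$. The main result of Li, Mossel and Weiss answers this question.

> **Theorem** ([5, Theorem 1.3]). There are elliptic walks $X\preceq Y$ on $\mathbb N^2$ such that $X$ is transient and $Y$ is positive recurrent.

I know of two earlier proofs.

1. **By classification.** As noted in [5], a suitable example can be checked against the classification of maximally homogeneous walks due to Kingman [4] and Malyshev [7]; see also [1]. The work then lies in the proof of that classification.

2. **Directly**, in [5, §2]. This is the simplest complete proof I know.
   - For positive recurrence, it exhibits an exact stationary distribution. Checking it takes nine types of balance equation, with constants such as $89/120$ and $35/72$.
   - For transience, it bounds the two-step law of $x-y$ from seven types of site. It then couples these increments with an i.i.d. sequence whose up and down probabilities are $0.1681$ and $0.1668$, and applies Hoeffding's inequality.

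   Both sets of case checks are left to the reader in [5].

**What is new.** We give a different pair of walks, for which the two functions
$$x-5y\qquad\text{and}\qquad x+y+4\cdot\mathbf 1\{x\ge1,\ y=0\}$$
have the required drift after a single step. No stationary distribution, two-step law, coupling or classification theorem is needed. Section 2 is the entire proof, with every check included, and it relies on no cited result.

Like the walks in [5], ours are uniformly elliptic and maximally homogeneous. In addition, they agree off the positive $x$-axis. Section 3 shows that the same proof gives strict inequalities in $X\preceq Y$, as in [5], and works on all slabs.

**Credit for ideas.** Using the $x$-axis as an escape route, and the picture of an outbound and an inbound lane, come from [5]. Step 3 below is Foster's argument [2], and Step 4 is a standard exponential drift estimate (see, e.g., [3]). Shifting a coordinate by a row-dependent constant is a familiar device for walks on half-strips (see, e.g., [6]).

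## 2. The proof

Let $o=(0,0)$ and $A=\{(x,0):x\ge1\}$. Consider two rules for taking a step.

| Site | $X$-rule | $Y$-rule |
|---|---|---|
| origin $o$ | right | same |
| positive $x$-axis $A$ | right $\frac23$, **left** $\frac13$ | right $\frac23$, **up** $\frac13$ |
| positive $y$-axis | down | same |
| interior | left $\frac45$, down $\frac15$ | same |

The idea is that $A$ carries the walker outward, while the rows above carry it home. A step left keeps the walker in the outbound lane, and a step up takes it out.

At each step, let each of the walks $X,Y$ follow its own rule with probability $99/100$, and otherwise move to a uniformly chosen neighbour in $\mathbb N^2$. Every step to a neighbour has probability at least $1/400$, so both walks are elliptic. Also $X\preceq Y$, because $X$ is obtained from $Y$ by moving probability from "up" to "left" on $A$.

The *drift* of a function at a site is its expected change in one step from that site. Put
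$$h(x,y)=x-5y,\qquad V(x,y)=x+y+4\cdot\mathbf 1_A(x,y).$$

**Step 1: drifts under the rules.** Under the $X$-rule, the drifts of $h$ in the four rows of the table are
$$1,\qquad \tfrac23-\tfrac13,\qquad 5,\qquad -\tfrac45+5\cdot\tfrac15 .$$
All are at least $\frac15$.

Under the $Y$-rule there are two cases away from $o$.

- A step from $A$ raises $x+y$ by $1$ and leaves $A$ with probability $\frac13$. The drift of $V$ is $1-\frac43$.
- A step from outside $A\cup\{o\}$ lowers $x+y$ by $1$ and enters $A$ with probability at most $\frac15$. The drift of $V$ is at most $-1+\frac45$.

Both are at most $-\frac15$.

**Step 2: drifts under the walks.** Any step to a neighbour changes each of $h$ and $V$ by at most $5$ in absolute value. Since $\frac{99}{100}\cdot\frac15-\frac1{100}\cdot5>\frac1{10}$, Step 1 gives:

$$\text{under $X$, the drift of $h$ is at least $\tfrac1{10}$ at every site;}\tag{1}$$

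$$\text{under $Y$, the drift of $V$ is at most $-\tfrac1{10}$ at every site other than $o$.}\tag{2}$$

The remaining two steps are the standard consequences of such bounds. Start both walks at $o$.

**Step 3: $Y$ is positive recurrent.** Let $\tau=\inf\{n\ge1:Y_n=o\}$ and $v_n=\mathbb E\,V(Y_{\min(n,\tau)})$. By (2),
$$v_{n+1}\le v_n-\tfrac1{10}\,\mathbb P(\tau>n)\qquad(n\ge1).$$
Since $v_1\le5$ and every $v_n\ge0$, summing gives
$$\mathbb E\,\tau=1+\sum_{n\ge1}\mathbb P(\tau>n)\le51 .$$

**Step 4: $X$ is transient.** Let $\xi=h(X_{n+1})-h(X_n)$, so that $|\xi|\le5$, and let $t=1/500$. By (1) and the inequality $e^{-u}\le1-u+u^2$ for $|u|\le1$,
$$\mathbb E\big[e^{-t\xi}\mid X_n\big]\le1-\tfrac{t}{10}+25t^2=1-10^{-4}.$$
Since $h(o)=0$, induction on $n$ gives
$$\mathbb P(X_n=o)\le\mathbb E\,e^{-t\,h(X_n)}\le(1-10^{-4})^n .$$
This is summable, so the expected number of visits to $o$ is finite and $X$ is transient. $\qquad\blacksquare$

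## 3. Slabs and strict inequalities

Let $D_k=\mathbb N\times\{0,\dots,k\}$ and $D_\infty=\mathbb N^2$. Walks on $D_k$, ellipticity and $\preceq$ are defined as before.

In [5, §4.1], slabs with $2\le k<\infty$ are treated by a second construction, with an argument that depends on the parity of $k$. The case $k=1$ is said there to be possible with a different construction, which is not given. Our example covers all these cases at once.

> **Corollary.** For every $1\le k\le\infty$ there are elliptic walks $X\preceq Y$ on $D_k$ with $X$ transient and $Y$ positive recurrent. One can also arrange either of the following:
>
> (a) $X$ and $Y$ have the same step law at every site outside $A$;
>
> (b) at every site other than $o$, the inequality in $X\preceq Y$ is strict for every available step.

Strictness at $o$ is impossible, since only right and up are available there.

*Proof.* Neither rule leaves $D_k$, because the only upward step in the table goes from height $0$ to height $1$. Steps 1–4 used nothing about the exceptional step, taken with probability $1/100$, except that it goes to a neighbour. So we may give that step any law of full support on the neighbours in $D_k$, depending on the site and on the walk. Both walks remain elliptic, $X$ remains transient, and $Y$ remains positive recurrent.

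For (a), use the uniform law for both walks.

For (b), use the uniform law for $Y$. For $X$, give weight $2$ to each available step left or down, and weight $1$ to each available step right or up. A site other than $o$ has $a\ge1$ steps of the first kind and $b\ge1$ of the second, and
$$\frac2{2a+b}>\frac1{a+b}>\frac1{2a+b}.$$
Thus the laws of the exceptional steps are strictly ordered. The two rules are weakly ordered, so the walks are strictly ordered. $\qquad\blacksquare$

For $k=\infty$, the walks in (b) are still uniformly elliptic and maximally homogeneous.

**Remark: why $V$ contains an indicator.** Suppose $X\preceq Y$, with transition probabilities $p_X,p_Y$, and let $f$ be nondecreasing in both coordinates. Then every term of
$$\sum_{w}\big(p_X(z,w)-p_Y(z,w)\big)\big(f(w)-f(z)\big)$$
is at most $0$. Hence a nonnegative, nondecreasing function satisfying (2) for $Y$ would satisfy it for $X$ too, and Step 3 would make $X$ positive recurrent. Every nonnegative affine function on $\mathbb N^2$ is nondecreasing, so no affine function can play the role of $V$ in any counterexample. Section 2 shows that adding one indicator to $x+y$ is enough.
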